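# A three-inequality proof of the price of anarchy of platform equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sellers in a trading network may join a platform that links them to all buyers and takes a fraction α of their price. Eden, Ma and Parkes proved that the price of anarchy of this game is exactly (2−α)/(1−α). This is the "Main Positive Result" of Ma's thesis. We prove it from three one-line inequalities that treat pure, mixed and coarse correlated equilibria together. The proof extends to gross-substitutes buyers, a case the thesis leaves open. Two independent final sections give short proofs of the thesis's results on homogeneous goods and on efficient equilibria with tips.

## 1. Known results and what is new

The main theorem is due to Eden, Ma and Parkes [1] and appears in the thesis as [2, §2.5]. It says that, for a fee α < 1, every pure or mixed equilibrium has expected welfare at least (1−α)/(2−α) times the optimum, and that this is tight.

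The only proof I know is theirs. It has three stages.

1. It treats a pure equilibrium in which nobody joins, by estimating the welfare of several submarkets and assigning each seller a "twin".
2. It reduces other pure equilibria to that case by constructing a second market.
3. For mixed equilibria it constructs a Bayesian game, verifies an equilibrium of that game in three cases, and reruns stage 1 in expectation [2, App. A.4].

**The new proof (Section 2).** The original compares a seller's price *on* the platform with her price *off* it, which is why it reduces to the case where nobody joins. We compare her price on the platform with her *current* price, whatever she has chosen. That difference equals a change in welfare at every profile, so it can simply be averaged.

Stages 2 and 3 disappear. Of stage 1 only a single edge exchange remains. The conclusion is stronger, since it covers correlated play.

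**Further results.** None of these is needed for the main theorem.

- Section 3 extends the bound to gross-substitutes valuations, as asked in [2, §2.8].
- Section 4 treats homogeneous goods [2, §§2.3–2.4]. It finds a pure equilibrium with one matching computation and one sort. It also sharpens the known unregulated price of anarchy from Θ(log N) to exactly the harmonic number H_N.
- Section 5 proves the main positive result of the thesis's chapter on tips, due to Gonczarowski, Ma and Parkes [3]. An explicit price formula replaces the case analysis of alternating paths in [2, App. B.6].

**Credit.** The edge exchange underlies stage 1 of the original proof and is the classical local-search argument [4]. Averaging a pointwise inequality is the idea of smoothness [5]. Kranton and Minehart [6] used the fact that marginal-contribution payoffs align linking incentives with welfare. Anagnostides et al. [7] obtain the same ratio for pure equilibria of a different game with such payoffs. No lemma of [1], [2] or [3] is used below.

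## 2. The main theorem

### The model

Each seller j ∈ S owns one good. Each buyer i ∈ B wants at most one good and values good j at $v_{ij}\ge0$. A bipartite graph G records who can trade.

If the sellers in P ⊆ S join the platform, they become linked to all buyers, giving a graph G(P). Let W(P) be the maximum weight of a matching in G(P), and let $W_{-j}(P)$ be the same quantity with seller j deleted. The optimal welfare is $W^*=W(S)$. We write P+j for P ∪ {j}, so P+j = P if j has already joined.

Nonnegative prices *support* an allocation if unsold goods have price zero and every buyer receives a best option among her linked goods and buying nothing. Prices that support some allocation are *competitive*. Competitive prices exist, and there is a coordinatewise largest vector of them [8].

The market clears at this largest vector p(P). Seller j's payoff is

$$u_j(P)=\begin{cases}(1-\alpha)\,p_j(P)& j\in P,\\ p_j(P)& j\notin P.\end{cases}$$

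Like the original proof, we use the classical formula for the largest prices [9]:

$$p_j(P)=W(P)-W_{-j}(P). \tag{0}$$

A short proof of (0) ends this section.

### Statement and proof

**Theorem 1.** *Let 0 ≤ α < 1, and let P be a random set of sellers with*

$$\mathbb E\,u_j(P)\ \ge\ \mathbb E\,u_j(P+j)\qquad\text{for every seller } j. \tag{E}$$

*Every pure, mixed or coarse correlated equilibrium satisfies (E). Then*

$$W^*\le\frac{2-\alpha}{1-\alpha}\;\mathbb E\,W(P).$$

*For every such α, equality holds at a pure equilibrium of some market with $W^*>0$.*

**Proof.** For each value of P fix a maximum-weight matching of G(P). For a buyer or seller x, let $w_x$ be the weight of the matching edge at x, or 0 if there is none.

Put $\Delta_j=W(P+j)-W(P)$. Since $W_{-j}$ does not depend on whether j joins, (0) gives $p_j(P+j)=p_j(P)+\Delta_j$.

Once j joins, we may delete the matching edges at i and j and insert the edge ij. Hence

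$$v_{ij}\le w_i+w_j+\Delta_j. \tag{1}$$

Deleting j destroys only her own edge, so by (0),

$$p_j(P)\le w_j. \tag{2}$$

By (E), $(1-\alpha)\,\mathbb E[p_j(P)+\Delta_j]\le\mathbb E\,u_j(P)\le\mathbb E\,p_j(P)$. That is,

$$\mathbb E\,\Delta_j\le\frac{\alpha}{1-\alpha}\,\mathbb E\,p_j(P). \tag{3}$$

Together these give, for every buyer i and seller j,

$$v_{ij}\le \mathbb E\,w_i+\frac1{1-\alpha}\,\mathbb E\,w_j .$$

Sum over the edges of a matching of weight $W^*$. Since $\sum_{i\in B}w_i=\sum_{j\in S}w_j=W(P)$, the bound follows.

For equality, take two buyers and two sellers, and put V = (2−α)/(1−α) ≥ 2. Link buyer 1 to seller 1 and buyer 2 to seller 2. Set $v_{11}=v_{22}=1$ and $v_{12}=v_{21}=V$.

If nobody joins, welfare is 2 and each seller earns 1. A seller who joins alone has price V−1 = 1/(1−α), and again earns 1. So P = ∅ is an equilibrium, while $W^*=2V$. ∎

The ratio increases with α, so the bound also holds when α is only a cap on the fee.

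### Proof of the price formula (0)

Fix the graph. Given prices p, let U be the sum of the buyers' best utilities. The welfare of an allocation is its buyers' total utility plus the prices of the goods sold. This is at most $U+\sum_k p_k$, with equality exactly when p supports the allocation. So competitive prices support every optimal allocation, and they satisfy $W_{-j}\le W-p_j$.

Conversely, add a buyer who wants only good j and values it at $W-W_{-j}$. The optimum is still W. Competitive prices of the enlarged market therefore support an old optimal allocation, so they are competitive in the old market. The new buyer gets nothing in that allocation, so $p_j\ge W-W_{-j}$. ∎

## 3. Extensions with the same proof

**Several platforms.** Suppose sellers may join any subset of several platforms, each charging at most α. Let P be the profile of choices, and let P+j mean that j joins all platforms. Let $W^*$ be the best welfare over all links that can be made available. Payoffs still lie between $(1-\alpha)p_j$ and $p_j$, so the proof is unchanged.

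**Production costs.** In the cost model of [2, §2.7], seller j has an outside buyer who pays her cost $c_j$, and welfare is computed from the net values $v_{ij}-c_j$. By (0), her price is then $c_j+W-W_{-j}$. Inequality (2) becomes $p_j\le w_j+c_j$, and the proof gives the bound of [2]:

$$(1-\alpha)W^*\le(2-\alpha)\,\mathbb E\,W(P)+\alpha\sum_jc_j .$$

**Gross substitutes.** Now let buyer i buy any set of linked goods. Her valuation $v_i$ is monotone and gross substitutes, with $v_i(\emptyset)=0$.

We use three published facts. Competitive prices exist [10], there is a largest vector of them [9], and each $v_i$ is submodular [9]. The proof of (0) then applies word for word.

**Theorem 2.** *Theorem 1 holds for gross-substitutes buyers.*

**Proof.** For each P fix an optimal allocation $(A_i)$ in G(P). Put $w_j=v_k(A_k)-v_k(A_k-j)$ if $j\in A_k$, and $w_j=0$ if j is unsold. Submodularity gives $\sum_jw_j\le W(P)$.

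Inequalities (2) and (3) hold as before. Moving good j to buyer i replaces (1) by

$$v_i(A_i+j)-v_i(A_i)\le w_j+\Delta_j .$$

Let $(O_i)$ be an allocation of welfare $W^*$. By monotonicity and submodularity,

$$v_i(O_i)\le v_i(A_i)+\sum_{j\in O_i}(w_j+\Delta_j).$$

Sum over i, take expectations, and apply (2) and (3). ∎

## 4. Homogeneous goods

Return to unit demand, with n buyers and m sellers. Suppose $v_{ij}=v_i$ for all j, and allow α ∈ [0,1].

Fix a maximum-weight matching M of G. Number the sellers so that their partners' values satisfy $a_1\le\dots\le a_m$, where an unmatched seller has value 0. Let $b_1\ge b_2\ge\cdots$ be the values of the unmatched buyers, padded with zeros. These two lists act as supply and demand curves.

**Theorem 3.**

*(a) Suppose that $(1-\alpha)b_k\ge a_k$ and $(1-\alpha)b_{k+1}\le a_{k+1}$, omitting the first condition if k = 0 and the second if k = m. Then $P_k=\{1,\dots,k\}$ is a pure equilibrium, and its members have price $b_k$. Such a k always exists.*

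*(b) Suppose the platform chooses α and a possibly mixed equilibrium P to maximize its expected revenue R. Then $W^*\le H_N\,\mathbb E\,W(P)$, where N = min(n,m) and $H_N=\sum_{k\le N}1/k$. This factor is best possible.*

**Proof.** Let F(X,ℓ) be the best welfare using the sellers in X, with their links in G, together with ℓ extra sellers linked to everyone. Thus $W(P)=F(S\setminus P,|P|)$.

For t ≥ 0, let $n_t$ count the buyers of value above t. Let $r_t(X)$ be the largest number of them that can be matched into X in G.

On either side of a bipartite graph, the vertex sets that can be covered by a matching form a matroid [11]. By the greedy algorithm, a maximum-weight matching therefore serves as many buyers above t as possible, for all t at once. Hence

$$F(X,\ell)=\int_0^\infty\min\{n_t,\ \ell+r_t(X)\}\,dt. \tag{4}$$

Put $X_k=S\setminus P_k$. The restriction of M to $X_k$ serves $\min\{m-k,\ r_t(S)\}$ buyers above t, and no m−k sellers can serve more. So

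$$F(X,\ell)\le F(X_k,\ell)\qquad\text{whenever }|X|=m-k. \tag{5}$$

The indices k ≤ m with $b_k\ge a_k$ form an initial segment 1,…,K. Keeping M on $X_k$ and giving the extra sellers the best remaining buyers attains the integrand of (4) for every t. Thus

$$F(X_k,\ell)=(a_{k+1}+\dots+a_m)+(b_1+\dots+b_\ell)\qquad(\ell\le k\le K). \tag{6}$$

Finally, $W^*$ is the sum of the m largest entries of the two lists, so

$$W^*=W(P_K)=W(\emptyset)+\sum_{k\le K}(b_k-a_k). \tag{7}$$

*Part (a).* A suitable k exists because $(1-\alpha)b_k-a_k$ is nonincreasing. Any suitable k is at most K.

A member j has price $F(X_k,k)-F(X_k,k-1)=b_k$. By (5) and (6), leaving would give her

$$F(X_k+j,k-1)-F(X_k,k-1)\le a_k\le(1-\alpha)b_k .$$

A nonmember j gains $(1-\alpha)\Delta_j-\alpha p_j$ by joining. If k = K, then $\Delta_j=0$ by (7), so the gain is at most 0. If k < K, then (5) and (6) give

$$p_j=F(X_k,k)-F(X_k-j,k)\ge a_{k+1},$$

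$$\Delta_j=F(X_k-j,k+1)-F(X_k,k)\le b_{k+1}-a_{k+1}.$$

Her gain is then at most $(1-\alpha)b_{k+1}-a_{k+1}\le0$.

*Part (b).* Suppose $b_k>a_k$, which forces k ≤ N. By (a), the fee $1-a_k/b_k$ makes $P_k$ an equilibrium with revenue $k(b_k-a_k)$. Hence $b_k-a_k\le R/k$. Summing the harmonic series, as in [1], we get from (7)

$$W^*-W(\emptyset)\le H_N\,R .$$

No seller gains by never joining, so seller j's expected fee is at most

$$\mathbb E[p_j(P)-p_j(P-j)]=\mathbb E[W(P)-W(P-j)].$$

Since $r_t$ is a matroid rank function, $P\mapsto|P|+r_t(S\setminus P)$ is monotone and submodular. So is its truncation at $n_t$, and hence so is W, by (4). Summing the expected fees therefore gives

$$R\le\mathbb E\,W(P)-W(\emptyset).$$

Combining the two bounds on R and using $H_N\ge1$ yields $W^*\le H_N\,\mathbb E\,W(P)$.

The matching example is from [1]. Take N sellers, no links, and buyers with values 1+ε, 1/2, …, 1/N. If k sellers join, each has price equal to the k-th value. Revenue is maximized only when α = 1 and exactly one seller joins. The welfare ratio is then $(H_N+\varepsilon)/(1+\varepsilon)$, which tends to $H_N$. ∎

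## 5. Efficient equilibria with tips

This section uses the delivery model of [3] and [2, Ch. 3]. An allocation is a set of disjoint triples (b,s,d), each consisting of a buyer, a store and a courier. A triple contributes welfare $v_b(s)-c_d(b,s)$, where values and delivery costs are nonnegative.

Store s has a price $p_s\ge0$. Order (b,s) carries pay $z_{bs}\ge0$ and a tip $t_{bs}\ge0$, so it is worth $z_{bs}+t_{bs}-c_d(b,s)$ to courier d. Let $\tau_{bs}$ be the least tip that makes (b,s) a best option for some courier, given the other buyers' tips. Store s is worth $v_b(s)-p_s-\tau_{bs}$ to buyer b. Doing nothing is worth 0.

A *with-tip equilibrium* requires that:

- every buyer and courier takes a best option;
- delivered orders have $t_{bs}=\tau_{bs}$;
- unsold stores have price zero, and undelivered orders have zero pay and tip.

A *without-tip equilibrium* is the same with all t and τ replaced by zero.

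**Theorem 4** ([3]; [2, §3.5]). *Suppose that one of the following holds:*

1. *all costs have the form $c_d(b,s)=c(b,s)+c_d(s)$;*
2. *all costs have the form $c_d(b,s)=c(b,s)+c_d(b)$;*
3. *each buyer b has positive value only for one store s(b).*

*Then a welfare-optimal with-tip equilibrium exists and can be found in polynomial time. Without tips, every equilibrium may be inefficient.*

**Proof.** Consider the linear program that maximizes welfare over nonnegative weights on triples, with total weight at most 1 at each agent. It has an integral optimum, for the classical reason found in [12, 13]: each triple is a path in a layered network with unit vertex capacities, and its welfare is a sum over the arcs of that path.

In case 1 the layers are buyer → store → courier. In cases 2 and 3 they are store → buyer → courier. In case 3 we first discard the triples with s ≠ s(b), whose welfare is nonpositive. A fractional solution gives a flow of equal profit, and an optimal integral flow splits into disjoint triples.

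Take such an optimal allocation and an optimal dual solution y ≥ 0. Both can be computed in polynomial time. They satisfy

$$y_b+y_s+y_d\ge v_b(s)-c_d(b,s), \tag{8}$$

with equality on allocated triples, and y vanishes on unallocated agents.

Set all tips to zero and set $p_s=y_s$. For each allocated triple (b,s,d), set

$$z_{bs}=c_d(b,s)+y_d=v_b(s)-y_b-y_s .$$

Set z = 0 on all other orders.

Each courier d earns $y_d$. By (8), any delivered order offers her at most $y_d$. Any undelivered order offers at most 0. So couriers take best options, and τ = 0 on delivered orders.

An allocated buyer earns $y_b+z_{bs}\ge y_b$, and an unallocated buyer earns $0=y_b$. To obtain any other order (b,s), she must tip some courier d at least $c_d(b,s)+y_d$. By (8) this leaves her at most $y_b$. So we have a with-tip equilibrium.

For the last claim we shrink an example of [3]. Take one store, one courier, and two buyers with values 1 and 2 and delivery costs 0 and 2. This market satisfies all three conditions. Without tips, buyer 2 strictly wants the good whenever it is unsold or affordable to buyer 1. So every equilibrium serves buyer 2 and has welfare 0, while the optimum is 1. ∎
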